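\documentclass[12pt]{amsart}

\usepackage{a4wide}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\newtheorem{coro}[theo]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\g}[1]{\mathfrak{#1}}
\newcommand{\s}[1]{\mathsf{#1}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Exp}{Exp}

\begin{document}

\title[A short proof of the structure theorem for cohomogeneity one actions]{A short proof of the structure theorem\\ for cohomogeneity one actions\\ on symmetric spaces of noncompact type}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
D\'iaz-Ramos, Dom\'inguez-V\'azquez and Otero proved that the cohomogeneity one actions on a symmetric space of noncompact type fall into five types, up to orbit equivalence. We give a short direct proof, based on a smallest parabolic subgroup containing the acting group. The proof needs no induction on the rank. It uses neither the classification of homogeneous codimension one foliations nor the theorem of Berndt and Tamaru on actions with a singular orbit.
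\end{abstract}

\maketitle

\section{Introduction and main results}

A proper isometric action has cohomogeneity one if its orbits of largest dimension are hypersurfaces. Two actions are orbit equivalent if some isometry carries the orbits of one onto those of the other. Thus, classifying cohomogeneity one actions up to orbit equivalence amounts to classifying homogeneous hypersurfaces up to congruence.

For irreducible symmetric spaces of compact type this problem was solved by Kollross~\cite{Kollross}. In the noncompact case the solution came in stages. Actions without singular orbits were determined by Berndt and Tamaru~\cite{BT03} on irreducible spaces, and the reducible case is part of the classification of hyperpolar homogeneous foliations in~\cite{BDT}. Actions on irreducible spaces with a totally geodesic singular orbit were listed in~\cite{BT04}. In~\cite{BT13}, Berndt and Tamaru introduced the \emph{canonical extension} and, generalizing work of Berndt and Br\"uck~\cite{BB}, the \emph{nilpotent construction}. They proved that these two methods account for all actions with a singular orbit whose group lies in a maximal proper parabolic subgroup.

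D\'iaz-Ramos, Dom\'inguez-V\'azquez and Otero~\cite{DDO} then obtained a structure theorem for all symmetric spaces of noncompact type, reducible or not. Their proof takes the foliation case from~\cite{BT03,BDT}. In the other cases it applies~\cite[Theorem~5.8]{BT13} repeatedly along a descending chain of boundary components. To return to the original space, it shows that canonical extensions can be composed and that the canonical extension of a nilpotent construction is again a nilpotent construction. We know of no other proof. Sanmart\'in-L\'opez and Solonenko~\cite{SS} use this theorem as the starting point of their complete classification, and the recent work~\cite{OST} on spaces of mixed type adapts the arguments of~\cite{BT13}.

The purpose of this article is to prove the structure theorem directly, without assuming any earlier classification of cohomogeneity one actions. Besides textbook facts, we only use Mostow's theorem on maximal subalgebras (Theorem~\ref{th:Mostow}), on which the original proof also depends. The five types in the statement are defined right after it.

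\begin{theo}[{\cite{DDO}}]\label{th:main}
A connected closed subgroup $H$ of $G$ acts with cohomogeneity one on the symmetric space of noncompact type $M=G/K$ precisely when its action is orbit equivalent to an action of one of these types:
\begin{itemize}
\item[\rm (FH)] a codimension one foliation of horospherical type;
\item[\rm (FS)] a codimension one foliation of solvable type;
\item[\rm (CEI)] the canonical extension, from an irreducible boundary component, of an action with cohomogeneity one and a totally geodesic singular orbit;
\item[\rm (CER)] the canonical extension of a diagonal action on a boundary component that is the product of two homothetic spaces of rank one;
\item[\rm (NC)] a nilpotent construction.
\end{itemize}
\end{theo}

Here $G$ is the identity component of the isometry group of $M$, or a finite covering of it, and $K$ is the stabilizer of a point $o\in M$. The metric may be scaled arbitrarily on each irreducible factor. Let $\g{g}=\g{k}\oplus\g{p}$ be the Cartan decomposition, $\theta$ the Cartan involution and $\mathcal{B}$ the Killing form. Orthogonality in $\g{g}$, and the orthogonal complement $\ominus$, refer to the inner product $-\mathcal{B}(\cdot,\theta\,\cdot)$. Fix a maximal abelian subspace $\g{a}\subset\g{p}$, with restricted roots $\Sigma$, root spaces $\g{g}_\lambda$ and centralizer $\g{g}_0=\g{k}_0\oplus\g{a}$, where $\g{k}_0\subset\g{k}$. Choose positive roots $\Sigma^+$ with simple roots $\Lambda$, and let $\g{g}=\g{k}\oplus\g{a}\oplus\g{n}$ be the resulting Iwasawa decomposition. Unless it is defined otherwise, a capital letter stands for the connected subgroup of $G$ whose Lie algebra is the corresponding gothic letter. The foliations are given by the following subalgebras:
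\begin{itemize}
\item[(FH)] $(\g{a}\ominus\ell)\oplus\g{n}$, where $\ell$ is a line in $\g{a}$;
\item[(FS)] $\g{a}\oplus(\g{n}\ominus\ell)$, where $\ell$ is a line in $\g{g}_\alpha$ and $\alpha\in\Lambda$.
\end{itemize}

For $\Phi\subset\Lambda$, let $\Sigma_\Phi$ be the set of roots in the span of $\Phi$, and put
\begin{gather*}
\g{a}_\Phi=\bigcap_{\alpha\in\Phi}\ker\alpha,\qquad
\g{l}_\Phi=\g{g}_0\oplus\bigoplus_{\lambda\in\Sigma_\Phi}\g{g}_\lambda,\qquad
\g{n}_\Phi=\bigoplus_{\lambda\in\Sigma^+\setminus\Sigma_\Phi}\g{g}_\lambda,\\
\g{b}_\Phi=(\g{l}_\Phi\cap\g{p})\ominus\g{a}_\Phi,\qquad
\g{s}_\Phi=[\g{b}_\Phi,\g{b}_\Phi]\oplus\g{b}_\Phi,\qquad
\g{q}_\Phi=\g{l}_\Phi\oplus\g{n}_\Phi.
\end{gather*}
The \emph{boundary component} $B_\Phi=S_\Phi\cdot o$ is a symmetric space of noncompact type and rank $|\Phi|$. The \emph{canonical extension} of a connected closed subgroup $H_\Phi\subset S_\Phi$ is the group $H_\Phi^\Lambda=H_\Phi A_\Phi N_\Phi$. Two cases occur in Theorem~\ref{th:main}:
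\begin{itemize}
\item[(CEI)] $\g{s}_\Phi$ is simple, and $H_\Phi$ acts on $B_\Phi$ with cohomogeneity one and has a totally geodesic orbit of codimension at least two;
\item[(CER)] $\Phi$ consists of two orthogonal roots $\alpha$ and $\beta$, and $\g{h}_\Phi$ is the graph of a Lie algebra isomorphism $\g{s}_{\{\alpha\}}\to\g{s}_{\{\beta\}}$. In particular, $B_{\{\alpha\}}$ and $B_{\{\beta\}}$ are homothetic.
\end{itemize}

Finally, let $L_\Phi$ and $K_\Phi$ be the centralizers of $\g{a}_\Phi$ in $G$ and in $K$, and write $N_\cdot(\cdot)$ for normalizers. If $\Psi=\Lambda\setminus\{\alpha\}$ for a simple root $\alpha$, let $\g{n}_\Psi^1$ be the sum of those $\g{g}_\lambda$ for which $\alpha$ has coefficient one in~$\lambda$.
\begin{itemize}
\item[(NC)] A \emph{nilpotent construction} is the action of the group $H_{\Psi,\g{v}}$ with Lie algebra
\[
\g{h}_{\Psi,\g{v}}=N_{\g{l}_\Psi}(\g{n}_\Psi\ominus\g{v})\oplus(\g{n}_\Psi\ominus\g{v}),
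\]
where $\g{v}\subset\g{n}_\Psi^1$ is a subspace of dimension at least two such that

\smallskip\noindent
(NC1) $N_{L_\Psi}(\g{n}_\Psi\ominus\g{v})$ is transitive on $L_\Psi\cdot o$, and

\noindent
(NC2) $N_{K_\Psi}(\g{v})$ is transitive on the unit sphere of $\g{v}$.
\end{itemize}

The idea of the proof is to conjugate $\g{h}$ into a parabolic subalgebra $\g{q}_\Phi$ that is as \emph{small} as possible, and to project it to $\g{s}_\Phi\oplus\g{a}_\Phi$. If $\g{h}$ does not project onto $\g{s}_\Phi$, the choice of $\Phi$ forces the action to be the canonical extension of an action with a totally geodesic orbit. If $\g{h}$ projects onto $\g{s}_\Phi$ but not onto $\g{s}_\Phi\oplus\g{a}_\Phi$, we get (FH). In the remaining case, $\g{h}$ contains a lift of a generic element of $\g{a}$. After a conjugation, this single element splits $\g{h}$ along the root spaces. The normal space of the orbit through $o$ then meets a simple root space, and the slice representation yields (FS) or (NC), already on $M$ itself.

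Several ingredients are borrowed. The use of Mostow's theorem and of projections to the factors of a parabolic subalgebra comes from~\cite{BT13}, where the parabolic subalgebra is maximal. Passing to a smallest parabolic subgroup containing a given group is a standard device in the theory of algebraic groups; see~\cite{Serre}. The diagonal case follows the line of~\cite[Section~3]{DDO}. Our proof also shows that the orbit equivalence in Theorem~\ref{th:main} is given by an element of $G$, and that in (NC) one can assume $[\g{a},\g{v}]\subset\g{v}$. The latter fact was first obtained in~\cite{SS}, from a structure theorem for transitive groups. It lets us recover quickly the two main applications in~\cite{DDO}.

\begin{coro}[{\cite{DDO}}]\label{cor:sl}
For $M=\s{SL}_{n+1}(\R)/\s{SO}_{n+1}$, type {\rm (NC)} can be omitted from Theorem~\ref{th:main}.
\end{coro}

The explicit list of actions on this space in~\cite{DDO} results from inserting the classification of~\cite{BT04} into type (CEI).

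\begin{coro}[{\cite{DDO}}]\label{cor:product}
Let $M=\prod_i G_i/K_i$ with irreducible factors, and $G=\prod_iG_i$. Up to orbit equivalence, a cohomogeneity one action on $M$ is of type {\rm (FH)} or {\rm (CER)}, or is the action of a group $H_j\times\prod_{i\neq j}G_i$, where $H_j\subset G_j$ has cohomogeneity one on $G_j/K_j$.
\end{coro}

Section~\ref{sec:prelim} contains the background on parabolic subgroups and orbits. In Section~\ref{sec:maximal} we deal with extensions of actions with a totally geodesic orbit. Theorem~\ref{th:main} is proved in Section~\ref{sec:proof}, and the two corollaries in Section~\ref{sec:applications}.

\section{Parabolic subgroups and slice representations}\label{sec:prelim}

In this section we recall some standard structure theory (\S\ref{subsec:parabolic}) and give a criterion for two groups to have the same orbits (\S\ref{subsec:slice}). General references are~\cite[Chapters~VI and~VII]{Knapp} and~\cite[\S I.1]{BJ} for the first part, and~\cite{BCO} for the second.

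\subsection{Parabolic subgroups}\label{subsec:parabolic}
The subalgebra $\g{s}_\Phi$ is the sum of the noncompact simple ideals of $\g{l}_\Phi$, and $\g{a}_\Phi$ is central in $\g{l}_\Phi$. The complement $\g{c}_\Phi=\g{l}_\Phi\ominus(\g{s}_\Phi\oplus\g{a}_\Phi)$ is an ideal of $\g{l}_\Phi$ contained in $\g{k}_0$, and $\g{n}_\Phi$ is an ideal of $\g{q}_\Phi$. So we have an orthogonal, $\Ad(S_\Phi)$-invariant decomposition
\[
\g{q}_\Phi=\g{s}_\Phi\oplus\g{a}_\Phi\oplus\g{c}_\Phi\oplus\g{n}_\Phi,
\]
and the projection $\pi\colon\g{q}_\Phi\to\g{s}_\Phi\oplus\g{a}_\Phi$ is a Lie algebra homomorphism. The Lie algebra of $K_\Phi$ is $\g{q}_\Phi\cap\g{k}=\g{l}_\Phi\cap\g{k}$.

Put $\g{a}^\Phi=\g{a}\ominus\g{a}_\Phi$ and $\g{n}^\Phi=\g{n}\ominus\g{n}_\Phi$. Then $\g{s}_\Phi=(\g{s}_\Phi\cap\g{k})\oplus\g{a}^\Phi\oplus\g{n}^\Phi$ is an Iwasawa decomposition with simple roots $\Phi$. The proper parabolic subalgebras of $\g{s}_\Phi$ are the $S_\Phi$-conjugates of the subalgebras $\g{q}_\Omega\cap\g{s}_\Phi$ with $\Omega\subsetneq\Phi$. The ideals of $\g{s}_\Phi$ are the subalgebras $\g{s}_\Omega$ with $\Omega\subset\Phi$ orthogonal to $\Phi\setminus\Omega$. The group $AN^\Phi$ is transitive on $L_\Phi\cdot o$, and $\g{k}+\g{l}_\Phi=\g{k}\oplus\g{a}\oplus\g{n}^\Phi$, so that
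\begin{equation}\label{eq:complement}
\g{g}=(\g{k}+\g{l}_\Phi)\oplus\g{n}_\Phi.
\end{equation}
The map $A_\Phi N_\Phi\times B_\Phi\to M$, $(g,p)\mapsto g\cdot p$, is a diffeomorphism, called the horospherical decomposition.

A subspace of $\g{g}$ is normalized by $\g{a}$ if and only if it is the sum of its intersections with the spaces $\g{g}_\lambda$, $\lambda\in\Sigma\cup\{0\}$. We call such a subspace \emph{$\g{a}$-invariant}.

\begin{lemma}\label{lemma:simple}
If $\g{u}$ is a proper $\g{a}$-invariant subalgebra of $\g{n}$, then $(\g{n}\ominus\g{u})\cap\g{g}_\alpha\neq0$ for some $\alpha\in\Lambda$.
\end{lemma}

\begin{proof}
Otherwise $\g{u}$ contains all simple root spaces. But these generate $\g{n}$: each $\lambda\in\Sigma^+\setminus\Lambda$ makes an acute angle with some $\alpha\in\Lambda$ or equals $2\alpha$, and then $\lambda-\alpha\in\Sigma^+$ and $\g{g}_\lambda=[\g{g}_\alpha,\g{g}_{\lambda-\alpha}]$ by the representation theory of $\g{sl}_2(\R)$.
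\end{proof}

\subsection{Slice representations}\label{subsec:slice}
Let $H$ be a connected closed subgroup of $G$. Its slice representation at $p\in M$ is the action of the stabilizer $H_p$ on $T_pM/T_p(H\cdot p)$. At $o$ this quotient is $\g{g}/(\g{k}+\g{h})$. By the slice theorem, $H$ and its slice representations have the same cohomogeneity. This cohomogeneity is one exactly when the quotient is a line, or has dimension at least two and the identity component $H_p^0$ is transitive on its unit sphere (for any invariant inner product). In both cases the slice representation is irreducible.

The following two lemmas are well known, cf.~\cite{BT13}, and we include their short proofs.

\begin{lemma}\label{lemma:orbits}
Let $H\subset H'$ be connected Lie subgroups of $G$. If $H$ is closed and has cohomogeneity one, and $\g{k}+\g{h}'\neq\g{g}$, then $H$ and $H'$ have the same orbits.
\end{lemma}

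\begin{proof}
The group $H'$ is not transitive. Hence it has no open orbit, since such an orbit would be complete and so equal to $M$. For every $p$, the space $T_p(H'\cdot p)/T_p(H\cdot p)$ is therefore a proper invariant subspace of the slice representation of $H$, and must vanish. Thus each $H'$-orbit is a disjoint union of open $H$-orbits. Being connected, it is a single $H$-orbit.
\end{proof}

\begin{lemma}\label{lemma:examples}
The groups in {\rm (FH)}, {\rm (FS)} and {\rm (NC)} are closed and have cohomogeneity one. A canonical extension $H_\Phi^\Lambda$ is closed, and its cohomogeneity on $M$ equals that of $H_\Phi$ on $B_\Phi$.
\end{lemma}

\begin{proof}
The groups in (FH) and (FS) are connected subgroups of codimension one, hence closed, in the simply connected solvable group $AN$, which is simply transitive on $M$. Each of the other groups is the product of a closed subgroup of some $L_\Phi$ and a closed subgroup of $N_\Phi$, and so is closed.

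In (NC), condition (NC1) gives $\g{k}+\g{h}_{\Psi,\g{v}}=(\g{k}+\g{l}_\Psi)\oplus(\g{n}_\Psi\ominus\g{v})$. By~\eqref{eq:complement}, the slice representation at $o$, restricted to the identity component, is the action of $N_{K_\Psi}^0(\g{v})$ on $\g{v}$. It has cohomogeneity one by (NC2).

Finally, $S_\Phi$ normalizes $A_\Phi N_\Phi$. Hence the orbits of $H_\Phi^\Lambda$ correspond, under the horospherical decomposition, to the sets $A_\Phi N_\Phi\times(H_\Phi\cdot p)$ with $p\in B_\Phi$.
\end{proof}

From now on we say that a group \emph{has type} (FH), \dots, (NC) if one of its $G$-conjugates has the same orbits as one of the groups listed under that label in the introduction.

\section{Maximal subalgebras and diagonal actions}\label{sec:maximal}

Here we determine the types that arise by canonical extension from a $\theta$-invariant maximal subalgebra of $\g{s}_\Phi$. Maximal subalgebras are understood to be proper. A maximal subalgebra of $\g{s}_\Phi$ is not an ideal, so it is its own normalizer in $\g{s}_\Phi$. In particular it is algebraic, and the corresponding connected subgroup is closed. We will use the following classical result.

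\begin{theorem}[Mostow~\cite{Mostow55,Mostow61}]\label{th:Mostow}
Let $\g{s}$ be a real semisimple Lie algebra with Cartan involution $\theta$. A maximal subalgebra of $\g{s}$ is either parabolic or conjugate, by an inner automorphism, to a $\theta$-invariant subalgebra.
\end{theorem}

In book form, this combines two statements: a maximal subalgebra is parabolic or reductive in $\g{s}$ \cite[Chapter~VIII, \S10]{Bourbaki}, and a reductive algebraic subalgebra is invariant under some Cartan involution~\cite[p.~207, Theorem~3.6]{OV}.

The next computation is taken from~\cite[Section~3]{DDO}.

\begin{lemma}\label{lemma:diagonal}
Let $\g{s}_\Phi=\g{s}_1\oplus\g{s}_2$ be a sum of ideals, and let $\g{h}_\Phi$ be the graph of an isomorphism $\sigma\colon\g{s}_1\to\g{s}_2$. Then $H_\Phi$ is closed, and its cohomogeneity on $B_\Phi$ is the real rank of $\g{s}_1$.
\end{lemma}

\begin{proof}
The graph is its own normalizer in $\g{s}_\Phi$, so $H_\Phi$ is closed. The Cartan involutions of $\g{s}_2$ are conjugate by inner automorphisms, so we may assume $\sigma\theta=\theta\sigma$. Then the isotropy algebra at $o$ is the graph over $\g{s}_1\cap\g{k}$, and $T_o(H_\Phi\cdot o)$ is the graph over $\g{s}_1\cap\g{p}$. The latter has the invariant complement $\g{s}_1\cap\g{p}$ in $\g{b}_\Phi$. So the slice representation is the isotropy representation of the first factor of $B_\Phi$, whose cohomogeneity is the rank of that factor.
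\end{proof}

\begin{proposition}\label{prop:reductive}
Let $\g{r}$ be a $\theta$-invariant maximal subalgebra of $\g{s}_\Phi$. If $R^\Lambda=RA_\Phi N_\Phi$ has cohomogeneity one, then it has type {\rm (FS)}, {\rm (CEI)} or {\rm (CER)}.
\end{proposition}

\begin{proof}
By Lemma~\ref{lemma:examples}, $R$ has cohomogeneity one on $B_\Phi$. Since $\theta\g{r}=\g{r}$, the orbit $R\cdot o$ is totally geodesic, with tangent space $\g{t}=\g{r}\cap\g{p}$.

Suppose first that $\g{t}=\g{b}_\Phi\ominus\R\xi$ is a hyperplane. As $\g{b}_\Phi$ generates $\g{s}_\Phi$, which has trivial center, there is $Z\in\g{t}$ with $[Z,\xi]\neq0$. The self-adjoint operator $\ad(Z)^2$ on $\g{b}_\Phi$ preserves $\g{t}$, so $\xi$ is an eigenvector, with eigenvalue $|[Z,\xi]|^2/|\xi|^2\neq0$. Hence $\g{t}$ contains the kernel of this operator, and with it a maximal abelian subspace of $\g{b}_\Phi$. Conjugating by an element of $S_\Phi\cap K$, we may assume $\g{a}^\Phi\subset\g{r}$. Then $\g{r}$ is $\g{a}$-invariant, and
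\[
\g{t}=\g{a}^\Phi\oplus(1-\theta)(\g{r}\cap\g{n}),\qquad \g{b}_\Phi=\g{a}^\Phi\oplus(1-\theta)\g{n}^\Phi .
\]
Thus the $\g{a}$-invariant subalgebra $(\g{r}\cap\g{n})\oplus\g{n}_\Phi$ has codimension one in $\g{n}$. By Lemma~\ref{lemma:simple} it equals $\g{n}\ominus\ell$, for a line $\ell$ in a simple root space. The Lie algebra of $R^\Lambda$ then contains $\g{a}\oplus(\g{n}\ominus\ell)$, and Lemma~\ref{lemma:orbits} gives type (FS).

Suppose now that $R\cdot o$ has codimension at least two in $B_\Phi$. Write the largest ideal of $\g{s}_\Phi$ contained in $\g{r}$ as $\g{s}_{\Phi\setminus\Omega}$, with $\Omega\subset\Phi$. Then $\g{r}=\g{h}_\Omega\oplus\g{s}_{\Phi\setminus\Omega}$, where $\g{h}_\Omega$ is a $\theta$-invariant maximal subalgebra of $\g{s}_\Omega$ containing no nonzero ideal of $\g{s}_\Omega$. As $B_\Phi=B_\Omega\times B_{\Phi\setminus\Omega}$, the group $H_\Omega$ acts on $B_\Omega$ with cohomogeneity one and a totally geodesic singular orbit. Moreover, $\g{a}_\Omega=\g{a}^{\Phi\setminus\Omega}\oplus\g{a}_\Phi$ and $\g{n}_\Omega=\g{n}^{\Phi\setminus\Omega}\oplus\g{n}_\Phi$, so $H_\Omega^\Lambda\subset R^\Lambda$. By Lemmas~\ref{lemma:examples} and~\ref{lemma:orbits}, these two groups have the same orbits. If $\g{s}_\Omega$ is simple, we have type (CEI).

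Otherwise, write $\g{s}_\Omega=\g{s}_1\oplus\g{s}_2$ with nonzero ideals $\g{s}_i$. We use Goursat's argument, cf.~\cite[Theorem~15.1]{Dynkin}. By maximality, $\g{h}_\Omega+\g{s}_i=\g{s}_\Omega$ for $i=1,2$, so $\g{h}_\Omega$ projects onto both summands. Hence each $\g{h}_\Omega\cap\g{s}_i$ is an ideal of $\g{s}_\Omega$, and must be zero. Thus $\g{h}_\Omega$ is the graph of an isomorphism $\g{s}_1\to\g{s}_2$. By Lemma~\ref{lemma:diagonal} both ideals have real rank one, and we have type (CER).
\end{proof}

\section{Proof of the structural result}\label{sec:proof}

We first study the subalgebras of $\g{q}_\Phi$ that project onto $\g{s}_\Phi\oplus\g{a}_\Phi$. Lemma~\ref{lemma:split} splits them along the root spaces, and Proposition~\ref{prop:nilpotent} identifies those of cohomogeneity one. After that we prove Theorem~\ref{th:main}. The conjugation in the lemma is the usual one from the proof of Harish-Chandra's identity $\Ad(N)Z=Z+\g{n}$ for regular $Z\in\g{a}$.

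\begin{lemma}\label{lemma:split}
Let $\g{h}$ be a subalgebra of $\g{q}_\Phi$ with $\pi(\g{h})=\g{s}_\Phi\oplus\g{a}_\Phi$. Then $\Ad(n)\g{h}$ is $\g{a}$-invariant for some $n\in N_\Phi$.
\end{lemma}

\begin{proof}
Choose $Z\in\g{a}$ so that the numbers $\lambda(Z)$, $\lambda\in\Sigma\cup\{0\}$, are distinct. Since $Z\in\pi(\g{h})$, the subalgebra $\g{h}$ contains an element $Y+U$ with $Y\in Z+\g{k}_0$ and $U\in\g{n}_\Phi$. The algebra $\g{k}_0$ acts on each $\g{g}_\lambda$ by skew-adjoint operators. Hence $\ad(Y)$ preserves $\g{g}_\lambda$, and its eigenvalues there have real part $\lambda(Z)$.

In particular, there is a unique $V\in\g{n}_\Phi$ with $[Y,V]=U$, and
\[
\Ad(\Exp V)(Y+U)=Y+U',\qquad U'=\sum_{k\geq1}\frac{k}{(k+1)!}\ad(V)^kU\in\g{n}_\Phi.
\]
If $U$ involves only roots of height at least $m\geq1$, then so does $V$, and $U'$ involves only roots of height at least $2m$. After finitely many such conjugations we have $Y\in\g{h}$, so $\ad(Y)$ preserves $\g{h}$. The spectra of $\ad(Y)$ on the spaces $\g{g}_\lambda$, $\lambda\in\Sigma\cup\{0\}$, are pairwise disjoint. Therefore the projections onto these spaces are polynomials in $\ad(Y)$, and they preserve $\g{h}$ as well.
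\end{proof}

\begin{proposition}\label{prop:nilpotent}
Let $H\subset G$ be a connected closed subgroup of cohomogeneity one such that $\g{h}\subset\g{q}_\Phi$ and $\pi(\g{h})=\g{s}_\Phi\oplus\g{a}_\Phi$. Then $H$ has type {\rm (FS)}, or type {\rm (NC)} with an $\g{a}$-invariant subspace $\g{v}$.
\end{proposition}

\begin{proof}
Conjugation by $N_\Phi$ preserves $\g{q}_\Phi$ and does not change $\pi(\g{h})$. So by Lemma~\ref{lemma:split} we may assume that $\g{h}$ is $\g{a}$-invariant. Comparing root components in $\g{h}+\g{c}_\Phi+\g{n}_\Phi=\g{q}_\Phi$, we get $\g{g}_0\subset\g{k}_0+\g{h}$ and $\g{g}_\lambda\subset\g{h}$ for all $\lambda\in\Sigma_\Phi$. Hence the $\g{a}$-invariant subspace
\[
\g{v}=\g{n}\ominus(\g{h}\cap\g{n})
\]
lies in $\g{n}_\Phi$, and $\g{k}+\g{h}=(\g{k}+\g{l}_\Phi)\oplus(\g{n}_\Phi\ominus\g{v})$. By~\eqref{eq:complement}, $\g{v}$ is a complement to $\g{k}+\g{h}$ in $\g{g}$. The group $H_o^0$ lies in $K_\Phi$, because $\g{h}\cap\g{k}\subset\g{q}_\Phi\cap\g{k}$. So it preserves $\g{n}_\Phi$ and $\g{h}\cap\g{n}_\Phi$, and therefore $\g{v}$. Its action on $\g{v}$ is thus the slice representation. Since $H$ is not transitive, $\g{v}\neq0$, and Lemma~\ref{lemma:simple} provides $\alpha\in\Lambda$ with $\g{v}\cap\g{g}_\alpha\neq0$. As $\g{v}\subset\g{n}_\Phi$, we have $\alpha\notin\Phi$.

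If $\dim\g{v}=1$, then $\g{v}\subset\g{g}_\alpha$. The subalgebra $\g{h}'=\g{a}+\g{h}$ contains both $\g{h}$ and $\g{a}\oplus(\g{n}\ominus\g{v})$, and $\g{k}+\g{h}'=\g{k}+\g{h}\neq\g{g}$. Applying Lemma~\ref{lemma:orbits} to both inclusions, we get type (FS).

If $\dim\g{v}\geq2$, put $\Psi=\Lambda\setminus\{\alpha\}\supset\Phi$. The group $H_o^0\subset K_\Phi\subset K_\Psi$ preserves $\g{n}_\Psi^1$, which is a weight space of $\g{a}_\Psi$. It is also transitive on the unit sphere of $\g{v}$, and this sphere meets $\g{g}_\alpha\subset\g{n}_\Psi^1$. Hence $\g{v}\subset\g{n}_\Psi^1$ and (NC2) holds. Since $\g{h}\subset\g{q}_\Phi\subset\g{q}_\Psi$ is $\g{a}$-invariant,
\begin{equation}\label{eq:inclusion}
\g{h}=(\g{h}\cap\g{l}_\Psi)\oplus(\g{n}_\Psi\ominus\g{v})\subset\g{h}_{\Psi,\g{v}},
\end{equation}
where the inclusion holds because $\g{n}_\Psi\ominus\g{v}=\g{h}\cap\g{n}_\Psi$ is an ideal of $\g{h}$. This ideal is normalized by $\g{a}$, and also by $\g{n}^\Psi$, since $\g{n}^\Psi\subset\g{n}\ominus\g{v}\subset\g{h}$. As $AN^\Psi$ is transitive on $L_\Psi\cdot o$, condition (NC1) holds. By Lemmas~\ref{lemma:examples} and~\ref{lemma:orbits}, $H$ has the same orbits as $H_{\Psi,\g{v}}$.
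\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
All five types have cohomogeneity one, by Lemmas~\ref{lemma:examples} and~\ref{lemma:diagonal}.

Conversely, let $H$ have cohomogeneity one. Choose $\Phi\subset\Lambda$ of least cardinality such that $\g{q}_\Phi$ contains a $G$-conjugate of $\g{h}$; this is possible because $\g{q}_\Lambda=\g{g}$. We may assume $\g{h}\subset\g{q}_\Phi$. There are three cases.

\smallskip
\emph{Case 1: $\g{h}$ does not project onto $\g{s}_\Phi$.} Let $\g{r}$ be a maximal subalgebra of $\g{s}_\Phi$ containing the projection of $\g{h}$, so that
\[
\g{h}\subset\g{h}'=\g{r}\oplus\g{a}_\Phi\oplus\g{c}_\Phi\oplus\g{n}_\Phi.
\]
Conjugation by $S_\Phi$ preserves the last three summands, and they lie in every $\g{q}_\Omega$, $\Omega\subset\Lambda$. If $\g{r}$ were parabolic, an $S_\Phi$-conjugate of $\g{h}'$ would thus lie in some $\g{q}_\Omega$ with $\Omega\subsetneq\Phi$, contrary to the choice of $\Phi$. By Theorem~\ref{th:Mostow}, after conjugating by an element of $S_\Phi$ we may assume $\theta\g{r}=\g{r}$.

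Since $\g{b}_\Phi$ generates $\g{s}_\Phi$, there is a nonzero vector in $\g{b}_\Phi\ominus(\g{r}\cap\g{p})$. It is orthogonal to $\g{k}+\g{h}'$, so by Lemma~\ref{lemma:orbits} the groups $H$ and $H'=R^\Lambda C_\Phi$ have the same orbits. The group $C_\Phi$ fixes $o$ and commutes with $S_\Phi$, so it fixes $B_\Phi$ pointwise. Hence $H'\cdot p=R^\Lambda\cdot p$ for all $p\in B_\Phi$, and these orbits cover $M$ by the horospherical decomposition. Thus $H$ has the same orbits as $R^\Lambda$. By Proposition~\ref{prop:reductive}, it has type (FS), (CEI) or (CER).

\smallskip
\emph{Case 2: $\g{h}$ projects onto $\g{s}_\Phi$, but $\pi(\g{h})\neq\g{s}_\Phi\oplus\g{a}_\Phi$.} Since $\g{a}_\Phi$ is central in $\g{s}_\Phi\oplus\g{a}_\Phi$, we have $\pi(\g{h})\supset[\pi(\g{h}),\pi(\g{h})]=\g{s}_\Phi$. Hence $\g{h}$ is orthogonal to some line $\ell\subset\g{a}_\Phi$. The subalgebra $\g{h}'=\g{q}_\Phi\ominus\ell$ contains both $\g{h}$ and $(\g{a}\ominus\ell)\oplus\g{n}$, and $\g{k}+\g{h}'$ is orthogonal to $\ell$. Applying Lemma~\ref{lemma:orbits} to both inclusions, we see that $H$ has type (FH).

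\smallskip
\emph{Case 3: $\pi(\g{h})=\g{s}_\Phi\oplus\g{a}_\Phi$.} By Proposition~\ref{prop:nilpotent}, $H$ has type (FS) or (NC).
\end{proof}

\section{Applications}\label{sec:applications}

We finish by deducing the two corollaries. Nothing in this section is needed for Theorem~\ref{th:main}.

\subsection{The spaces $\s{SL}_{n+1}(\R)/\s{SO}_{n+1}$}
Take $\g{a}$ diagonal and $\g{n}$ strictly upper triangular. The root spaces are spanned by the matrix units $E_{pq}$, $p\neq q$, and the simple root $\alpha_j$ corresponds to $E_{j,j+1}$.

\begin{proof}[Proof of Corollary~\ref{cor:sl}]
By the proof of Theorem~\ref{th:main}, it suffices to consider $H_{\Psi,\g{v}}$ with $\Psi=\Lambda\setminus\{\alpha_j\}$ and $\g{v}$ an $\g{a}$-invariant subspace. Then $\g{v}$ is spanned by $k\geq2$ matrix units in the block $\g{n}_\Psi=\operatorname{span}\{E_{pq}:p\leq j<q\}$. By (NC2), all nonzero matrices in $\g{v}$ have the same rank, namely one. So any two of these matrix units share a row or a column, and hence all of them lie in one row or in one column. After conjugating by a signed permutation matrix in $K_\Psi$, we have $\g{v}=\g{n}_\Psi\cap\g{s}_\Omega$, where $\Omega$ is $\{\alpha_j,\dots,\alpha_{j+k-1}\}$ or $\{\alpha_{j-k+1},\dots,\alpha_j\}$.

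The subalgebra $\g{h}_\Omega=\g{l}_\Psi\cap\g{s}_\Omega\cong\g{sl}_k(\R)\oplus\R$ of $\g{s}_\Omega\cong\g{sl}_{k+1}(\R)$ is $\theta$-invariant. The slice representation of $H_\Omega$ at $o\in B_\Omega$ is the standard representation of $\s{SO}_k$, so $H_\Omega^\Lambda$ has type (CEI). The Lie algebra of $H_\Omega^\Lambda$ is $\g{a}$-invariant, lies in $\g{q}_\Psi$, and meets $\g{n}_\Psi$ in $\g{n}_\Psi\ominus\g{v}$. As in~\eqref{eq:inclusion}, it is contained in $\g{h}_{\Psi,\g{v}}$. By Lemma~\ref{lemma:orbits}, the two groups have the same orbits.
\end{proof}

\subsection{Reducible spaces}
The irreducible factors $G_i/K_i$ of $M$ correspond to the connected components $\Lambda_i$ of the Dynkin diagram, and $G_i$ has Lie algebra $\g{s}_{\Lambda_i}$.

\begin{proof}[Proof of Corollary~\ref{cor:product}]
Let $H$ be one of the groups in (FS), (CEI) or (NC). The root $\alpha$ or the connected set $\Phi$ defining it lies in a single component $\Lambda_j$. Put $\Omega=\Lambda\setminus\Lambda_j$. In each case $\g{h}$ contains $\g{a}^\Omega\oplus\g{n}^\Omega$; for (NC) this holds because $\g{s}_\Omega\subset\g{l}_\Psi$ centralizes $\g{n}_\Psi$. Hence the subalgebra $\g{h}'=\g{h}+\g{s}_\Omega$ satisfies $\g{k}+\g{h}'=\g{k}+\g{h}\neq\g{g}$. By Lemma~\ref{lemma:orbits}, $H$ has the same orbits as $H'=H_j\times\prod_{i\neq j}G_i$, where $\g{h}_j=\g{h}'\cap\g{s}_{\Lambda_j}$. In particular, $H_j$ has cohomogeneity one on $G_j/K_j$.
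\end{proof}

\end{document}
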